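# An elementary proof of the Aljadeff–David theorem on regular gradings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aljadeff and David proved that an algebra with a nondegenerate regular grading by a finite group $G$ has PI-exponent $|G|$, and that its commutation matrix is unique up to conjugacy. Their proof reduces to the verbally prime algebras and quotes the exponents of those algebras. We compute the exponent directly from the definition, using one averaging identity and a count of permutations. The argument is the same for all finite groups and all fields. We also give complete proofs of the statements on the commutation matrix.

## 1. Introduction

### Definitions

Let $F$ be a field and $G$ a finite group of order $N$ with identity $e$. Let $A=\bigoplus_{g\in G}A_g$ be a graded associative $F$-algebra, not necessarily unital. We write $z_g$ for the component of $z\in A$ in $A_g$. The grading is **regular** if the following hold for every $n$ and every $\mathbf g=(g_1,\dots,g_n)\in G^n$.

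**(R)** There are $a_i\in A_{g_i}$ with $a_1\cdots a_n\ne0$.

**(C)** If $\sigma\in S_n$ and $g_1\cdots g_n=g_{\sigma(1)}\cdots g_{\sigma(n)}$, there is $\theta(\mathbf g,\sigma)\in F^\times$ such that
$$a_1\cdots a_n=\theta(\mathbf g,\sigma)\,a_{\sigma(1)}\cdots a_{\sigma(n)}\qquad\text{for all }a_i\in A_{g_i}.$$

For commuting $g,h$, let $\theta(g,h)$ be the scalar with $ab=\theta(g,h)ba$ for all $a\in A_g$, $b\in A_h$. The grading is **nondegenerate** if every $g\neq e$ commutes with some $k$ such that $\theta(g,k)\ne1$.

If $G$ is abelian, (C) is equivalent to its case $n=2$, and nondegenerate gradings are also called *minimal*. The **commutation matrix** is then $M_G=(\theta(g,h))_{g,h\in G}$.

Let $V_n$ be the space of multilinear polynomials in $x_1,\dots,x_n$, modulo those that vanish identically on $A$. Put $c_n(A)=\dim V_n$ and $\exp(A)=\lim_n c_n(A)^{1/n}$. These do not depend on the grading.

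### The theorem

**Theorem 1.** *Let $A$ have a nondegenerate regular grading by a finite group $G$.*

1. *The algebra $A$ satisfies a polynomial identity, the limit $\exp(A)$ exists, and $\exp(A)=|G|$. In particular, $|G|$ depends only on $A$.*
2. *If $G$ is abelian, then $M_G^2=|G|\,I$ and $\det M_G=\pm|G|^{|G|/2}\neq0$.*
3. *Let $F$ be algebraically closed of characteristic zero. If $A$ has minimal regular gradings by finite abelian groups $G$ and $H$, then $M_G$ and $M_H$ are conjugate. In particular, they have the same trace and determinant.*

The nonabelian versions of parts 2 and 3 need a longer definition of $M_G$. They are stated and proved in Section 4.

### Previous work

Regular decompositions were introduced by Regev and Seeman [RS]. Bahturin and Regev [BaR] conjectured that $|G|$ and $\det M_G$ are invariants of $A$. Aljadeff and David [AD] proved Theorem 1, and the results of Section 4, over algebraically closed fields of characteristic zero. Their proof of part 1 has four steps.

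- They construct a 2-cocycle from $\theta$, using Hopf's formula for the Schur multiplier and the universal coefficient theorem.
- They show that $A$ has the same identities as the Grassmann envelope of a twisted group algebra.
- They prove that this twisted group algebra is a simple superalgebra, and apply the classification of such algebras.
- They quote the exponents of matrix algebras and of Grassmann envelopes of simple superalgebras. These are substantial theorems in themselves; see [R3], [BeR], [GZ].

Later work treats finite-dimensional algebras with regular gradings [CKP2] or with regular decompositions [BCP], and also quotes the known formulas for the exponent. I know of no proof of the general theorem other than that of [AD].

### What is new

The proof of part 1 in Section 2 uses none of these four steps. It needs only linear algebra and Stirling's formula, and it does not assume that the exponent exists. It does not distinguish abelian from nonabelian groups, or $\theta(g,g)=1$ from $\theta(g,g)=-1$. It also removes all hypotheses on the field.

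The idea is that sums of maps $z\mapsto azb$ act on the $N$ homogeneous components of $A$ like $N\times N$ matrix units. It follows that $c_n(A)^2$ is at least the number of permutations that are unions of $N$ increasing subsequences. That number grows like $N^{2n}$.

Several classical ideas lie behind this, although no result is quoted for them.

- The model for Lemmas 2 and 3 is the isomorphism $D\otimes D^{\mathrm{op}}\cong\operatorname{End}_F(D)$ for a central simple algebra $D$.
- Passing to $V_n\otimes V_n$ is Regev's tensor product argument [R1].
- Unions of increasing subsequences and the lexicographic order come from Latyshev's upper bound for codimensions [L]. We evaluate these monomials by a form of the familiar staircase argument for matrix units.
- The precise asymptotics of the number of these permutations is due to Regev [R2]. We prove the weaker estimate that we need.

In Sections 3 and 4, the exchange identity (4), the computation of $M_G^2$, the eigenvalue count and the use of localization follow [AD]. Here too we avoid Schur multipliers and the classification of simple superalgebras.

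## 2. The exponent

Throughout, the grading is regular and nondegenerate. Let $h$ and $k$ commute with $g$. Moving a factor of degree $g$ through a nonzero product, which exists by (R), gives
$$\theta(g,h)\theta(h,g)=1,\qquad \theta(hk,g)=\theta(h,g)\theta(k,g).\tag{1}$$
In particular $\theta(e,g)=1$, so **$A_e$ is central in $A$**.

Also, **$N\neq0$ in $F$**. Otherwise $G$ has an element $g$ of order $p=\operatorname{char}F$. Every $k$ commuting with $g$ then satisfies $\theta(g,k)^p=\theta(g^p,k)=1$. Hence $\theta(g,k)=1$, contradicting nondegeneracy.

### The upper bound

Consider $f=\sum_\sigma\lambda_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}$, and fix $g_1,\dots,g_n,h\in G$. For $a_i\in A_{g_i}$, the products $a_{\sigma(1)}\cdots a_{\sigma(n)}$ of degree $h$ are fixed scalar multiples of one another, by (C). So a single linear condition on $(\lambda_\sigma)$ makes $f(a_1,\dots,a_n)_h$ vanish for all such $a_i$. By multilinearity, these $N^{n+1}$ conditions together make $f$ an identity. Thus
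$$c_n(A)\le N^{n+1}.\tag{2}$$

### Matrix units

Let $\mathcal L\subseteq\operatorname{End}_F(A)$ be the span of the maps $z\mapsto azb$ with $a,b\in A$.

**Lemma 2.** *For each $h\in G$ choose $p_h\in A_h$ and $q_h\in A_{h^{-1}}$, and put $d=\prod_{h\in G}p_hq_h$. Then the map $z\mapsto z_e\,d$ lies in $\mathcal L$.*

*Proof.* The elements $d_h=p_hq_h$ lie in $A_e$, so they are central. Define $\pi\in\mathcal L$ by
$$\pi(z)=\sum_{h\in G}p_h\,z\,q_h\prod_{l\ne h}d_l .$$
If $z\in A_e$, then $\pi(z)=Nzd$.

Now let $z\in A_g$ with $g\ne e$. Choose $k$ commuting with $g$ such that $\theta(k,g)\neq1$; then $k\ne e$. Since $q_hp_{hk}\in A_k$,
$$d_h\,p_{hk}\,z\,q_{hk}=p_h\,(q_hp_{hk})\,z\,q_{hk}=\theta(k,g)\,p_h\,z\,q_h\,d_{hk}.$$
Multiply by the $d_l$ with $l\ne h,hk$. This shows that the term of $\pi(z)$ indexed by $hk$ is $\theta(k,g)$ times the term indexed by $h$. Summing over $h$ gives $\pi(z)=\theta(k,g)\pi(z)$, so $\pi(z)=0$. Hence $N^{-1}\pi$ is the required map. ∎

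We now write operators on the right, so $zT_1T_2$ means that $T_1$ is applied first.

**Lemma 3.** *Given $u_1,\dots,u_{n+1}\in G$, there are $z\in A_{u_1}$ and $T_1,\dots,T_n\in\mathcal L$ such that*

- *$T_j$ maps $A_{u_j}$ into $A_{u_{j+1}}$ and kills all other homogeneous components;*
- *$zT_1\cdots T_n\ne0$.*

*Proof.* By (R) there is a nonzero product
$$z\,(r_1d^{(1)}s_1)\cdots(r_nd^{(n)}s_n)$$
in which $z\in A_{u_1}$, $r_j\in A_{u_j^{-1}}$, $s_j\in A_{u_{j+1}}$, and each $d^{(j)}$ is a product as in Lemma 2, with its own $2N$ factors. For $y\in A$ define
$$yT_j=(yr_j)_e\,d^{(j)}s_j=y_{u_j}\,r_jd^{(j)}s_j .$$
The first expression and Lemma 2 show that $T_j\in\mathcal L$. The second expression gives both assertions. ∎

### The lower bound

Call $\sigma\in S_n$ **good** if the sequence $\sigma(1),\dots,\sigma(n)$ can be partitioned into $N$ increasing subsequences, some possibly empty. Let $\gamma_n$ be the number of good permutations.

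**Lemma 4.** $c_n(A)^2\ge\gamma_n$.

*Proof.* We show that the tensors
$$x_{\sigma(n)}\cdots x_{\sigma(1)}\otimes x_{\sigma(1)}\cdots x_{\sigma(n)}\qquad(\sigma\text{ good})$$
are linearly independent in $V_n\otimes V_n$. Suppose they satisfy a nontrivial relation with coefficients $\lambda_\sigma$.

For any $a_i,b_i,z\in A$, the bilinear map $(f,f')\mapsto f(a_1,\dots,a_n)\,z\,f'(b_1,\dots,b_n)$ is well defined on $V_n\times V_n$. Applying it to the relation gives
$$\sum_\sigma\lambda_\sigma\,zX_{\sigma(1)}\cdots X_{\sigma(n)}=0,\tag{3}$$
where $X_i$ is the map $y\mapsto a_iyb_i$. By multilinearity, (3) holds for all $X_1,\dots,X_n\in\mathcal L$.

Let $\sigma$ be lexicographically largest with $\lambda_\sigma\ne0$. Since $\sigma$ is good, we can give each position $j$ a colour $u_j\in G$ so that $\sigma$ is increasing on the positions of each colour. Put $u_{n+1}=e$, take $z$ and $T_j$ from Lemma 3, and set $X_{\sigma(j)}=T_j$. The term of (3) indexed by $\sigma$ is then nonzero.

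Let $\sigma'$ be lexicographically smaller than $\sigma$, and let $j$ be the first position where they differ. Then $\sigma'(j)=\sigma(l)<\sigma(j)$ for some $l>j$, so $u_l\ne u_j$. The term indexed by $\sigma'$ begins with $zT_1\cdots T_{j-1}T_l$. This is zero, because $zT_1\cdots T_{j-1}\in A_{u_j}$ and $T_l$ kills $A_{u_j}$.

So (3) has exactly one nonzero term, a contradiction. ∎

**Lemma 5.** $\liminf_n\gamma_n^{1/n}\ge N^2$.

*Proof.* Fix $k\ge1$ and let $t\ge N$. Take $N$ disjoint chains (linearly ordered sets) $C_1,\dots,C_N$, each with $kt$ elements. A *shuffle* is a linear order on their union that extends the order of each chain. A pair of shuffles gives a good permutation: list the elements in the first order, and replace each by its rank in the second.

Cut each $C_r$ into consecutive segments $C_{r,1},\dots,C_{r,t}$ of $k$ elements. Consider only those pairs in which the first shuffle sorts the elements of the segments $C_{r,i}$ by $i$, and the second sorts them by $i+r$.

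Tied segments may be interleaved arbitrarily, and $N$ segments can be interleaved in $K=(Nk)!/(k!)^N$ ways. The first sorting has $t$ ties of $N$ segments. The second has $t-N+1$ such ties, at $i+r=N+1,\dots,t+1$. So there are at least $K^{2t-N+1}$ pairs.

Distinct pairs give distinct permutations. Indeed, the position of an entry determines its $i$, and its value determines $i+r$. So the permutation tells us which chain occupies each position and each rank, and this determines both shuffles.

Thus $\gamma_{Nkt}\ge K^{2t-N+1}$. Appending $n+1$ to a good permutation shows that $\gamma_{n+1}\ge\gamma_n$. Letting $t\to\infty$ therefore gives $\liminf_n\gamma_n^{1/n}\ge K^{2/(Nk)}$. By Stirling's formula, $K^{2/(Nk)}\to N^2$ as $k\to\infty$. ∎

**Proof of Theorem 1(1).** By Lemma 4 and (2),
$$\sqrt{\gamma_n}\le c_n(A)\le N^{n+1}.$$
Lemma 5 now gives $c_n(A)^{1/n}\to N$. Since $N^{n+1}<n!$ for large $n$, the algebra $A$ satisfies a nonzero multilinear identity. ∎

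## 3. The commutation matrix

Put $\psi(g)=\theta(g,g)$. By (1), $\psi(g)=\pm1$. The following lemma holds for every finite group $G$.

**Lemma 6.** *The map $\psi$ is a homomorphism. In characteristic zero, $\sum_g\psi(g)$ depends only on the ungraded algebra $A$.*

*Proof.* We first show that
$$a\,w\,a'=\psi(g)\,a'\,w\,a\qquad(a,a'\in A_g,\ w\text{ homogeneous or absent}).\tag{4}$$
By (C), $awa'=\lambda\,a'wa$ with $\lambda$ depending only on the degrees. Choose these elements and $b\in A_{g^{-1}}$ so that $ba'wa\ne0$. As $ba$ and $ba'$ are central,
$$bawa'=wbaa'=\psi(g)\,wba'a=\psi(g)\,ba'wa.$$
So $\lambda=\psi(g)$, which proves (4).

For $a,a'\in A_g$ and $b,b'\in A_h$, two uses of (4) give $(ab)(a'b')=\psi(g)\psi(h)(a'b')(ab)$. Choosing this product nonzero gives $\psi(gh)=\psi(g)\psi(h)$. Hence $\sum_g\psi(g)$ is $N$ if $\psi$ is trivial, and $0$ otherwise.

We already know that $N$ depends only on $A$. It remains to detect whether $\psi$ is trivial. Consider the standard polynomial
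$$s=\sum_{\sigma\in S_{N+1}}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(N+1)}.$$

Suppose $\psi$ is trivial. Among any $N+1$ homogeneous elements, two have the same degree, so by (4) the terms of $s$ cancel in pairs. Thus $s$ is an identity of $A$.

Suppose instead that $\psi(g)=-1$. For $a_i\in A_g$ we have $s(a_1,\dots,a_{N+1})=(N+1)!\,a_1\cdots a_{N+1}$. By (R), $s$ is not an identity of $A$. ∎

**Proof of Theorem 1(2).** By (1),
$$(M_G^2)_{g,h}=\sum_{k\in G}\theta(g,k)\theta(k,h)=\sum_{k\in G}\theta(k,g^{-1}h).$$
If $g=h$, this equals $N$. Otherwise it is the sum of the values of a nontrivial character, so it is $0$. Thus $M_G^2=NI$ and $(\det M_G)^2=N^N\ne0$. ∎

**Proof of Theorem 1(3).** A matrix $X$ of size $m$ with $X^2=NI$ is diagonalizable, with eigenvalues among $\pm\sqrt N$. Their multiplicities $m_\pm$ satisfy
$$m_++m_-=m,\qquad (m_+-m_-)\sqrt N=\operatorname{tr}X.\tag{5}$$
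So $m$, $N$ and $\operatorname{tr}X$ determine $X$ up to conjugacy. For $X=M_G$ we have $m=N=\exp(A)$ and $\operatorname{tr}X=\sum_g\psi(g)$. By Lemma 6, all three depend only on $A$. ∎

This completes the proof of Theorem 1.

**Remark.** Part 2 conflicts with the claim, in the arXiv version of [CKP1], that a minimal regular grading in characteristic $p>2$ can have a singular commutation matrix. The example in Section 4 of that paper is the matrix $\big((-1)^{ik+jl}\zeta^{jk-il}\big)$, indexed by $(i,j),(k,l)\in(\mathbb Z/2t)^2$. Here $t\ne p$ is an odd prime and $\zeta$ is a primitive $t$-th root of unity. That matrix is in fact invertible. By the Chinese remainder theorem it is, up to the order of rows and columns, a Kronecker product of four invertible Vandermonde matrices.

## 4. The commutation matrix of a nonabelian group

In this section $F$ is algebraically closed of characteristic zero, and $G$ is any finite group. We recall the definition of $M_G$ from [AD].

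Call $g$ *odd* if $\psi(g)=-1$, and *even* otherwise. Let $\tau(\mathbf g,\sigma)$ be the sign of the rearrangement that $\sigma$ induces on the indices $i$ with $g_i$ odd. In the case of two factors, this means $\tau(g,h)=-1$ if $g$ and $h$ are both odd, and $\tau(g,h)=1$ otherwise. We use this formula for all $g,h\in G$. By Lemma 6, $\tau(g,h)$ is multiplicative in each variable.

Let $B=\bigoplus_gFU_g$ be a twisted group algebra, so that $U_gU_h=\alpha(g,h)U_{gh}$ for a 2-cocycle $\alpha$ with values in $F^\times$. We require that
$$U_{g_1}\cdots U_{g_n}=\tau(\mathbf g,\sigma)\,\theta(\mathbf g,\sigma)\,U_{g_{\sigma(1)}}\cdots U_{g_{\sigma(n)}}\tag{6}$$
for all $\mathbf g,\sigma$ as in (C). The commutation matrix $M_G\in\operatorname{Mat}_N(B)$ is
$$(M_G)_{g,h}=\tau(g,h)\,U_gU_hU_g^{-1}U_h^{-1}.$$
For abelian $G$ this is the matrix defined earlier.

**Theorem 7.** *Such an algebra $B$ exists, and for any choice of it the following hold.*

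1. *$M_G^2=NI$.*
2. *Let $\rho:B\to\operatorname{Mat}_r(F)$ be a unital representation. The conjugacy class of $\rho(M_G)\in\operatorname{Mat}_{Nr}(F)$ depends only on $r$ and the ungraded algebra $A$. Its determinant is $\pm N^{Nr/2}$, and its characteristic and minimal polynomials lie in $\mathbb Z[x]$.*
3. *The algebra $B$ is isomorphic to $\operatorname{Mat}_m(F)$ or $\operatorname{Mat}_m(F)\times\operatorname{Mat}_m(F)$, and its isomorphism class depends only on $A$. The commutation matrices of any two nondegenerate regular gradings on $A$ are conjugate in $\operatorname{Mat}_N(B)$.*
4. *If $\psi$ is trivial, then $B\cong\operatorname{Mat}_m(F)$, and $M_G$, viewed in $\operatorname{Mat}_{m^3}(F)$, has determinant $\pm m^{m^3}$.*

We use two textbook facts. A nonzero finitely generated commutative unital $F$-algebra has a homomorphism onto $F$ (the weak Nullstellensatz). A twisted group algebra of a finite group over $F$ is a product of matrix algebras (Maschke and Wedderburn).

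*Proof.* **Existence of $B$.** This step serves only to show that $M_G$ is defined. Consider words in letters $y_g$, $g\in G$, where $y_g$ has degree $g$. For $\mathbf g,\sigma$ as in (C), let $w=y_{g_1}\cdots y_{g_n}$ and $w'=y_{g_{\sigma(1)}}\cdots y_{g_{\sigma(n)}}$. We write $w\sim w'$ and put
$$\eta(w,w')=\tau(\mathbf g,\sigma)\theta(\mathbf g,\sigma).$$
This depends only on $w$ and $w'$. Indeed, two choices of $\sigma$ differ by exchanges of equal letters, and by (4) exchanging two letters $y_g$ multiplies both $\theta$ and $\tau$ by $\psi(g)$. For $w\sim w'\sim w''$ and any words $u,v$, we have
$$\eta(uwv,uw'v)=\eta(w,w'),\qquad \eta(w,w')\,\eta(w',w'')=\eta(w,w'').$$
These rules hold for the sign $\tau$, and they hold for $\theta$ by evaluation on a nonzero product in $A$.

Let $J$ be the span of all $w-\eta(w,w')w'$ in the free unital algebra on the $y_g$. By the first rule, $J$ is an ideal. It contains no word $w_0$. To see this, take the linear functional that sends $w$ to $\eta(w,w_0)$ if $w\sim w_0$, and to $0$ otherwise. By the second rule it kills $J$ and sends $w_0$ to $1$.

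Let $Q$ be the quotient by $J$. Words of degree $e$ are central in $Q$, because $A_e$ is central and such words have an even number of odd letters. So $c=\prod_g y_gy_{g^{-1}}$ is central and not nilpotent. Hence $Q[c^{-1}]\ne0$, and every $y_g$ is invertible in $Q[c^{-1}]$. In this algebra,
$$y_gy_h=t(g,h)\,y_{gh},\qquad\text{where }\ t(g,h)=\big(y_gy_hy_{(gh)^{-1}}\big)\big(y_{gh}y_{(gh)^{-1}}\big)^{-1}.$$
The $t(g,h)$ are central units, and associativity makes $t$ a 2-cocycle.

Choose a homomorphism $\varphi$ onto $F$ from the algebra generated by the $t(g,h)^{\pm1}$, and put $\alpha=\varphi\circ t$. We have
$$y_{g_1}\cdots y_{g_n}=t(g_1,g_2)\,t(g_1g_2,g_3)\cdots t(g_1\cdots g_{n-1},g_n)\,y_{g_1\cdots g_n},$$
and the same formula holds for the $U_g$ with $\alpha$ in place of $t$. Substitute this into $w=\eta(w,w')w'$, cancel $y_{g_1\cdots g_n}$, and apply $\varphi$. This gives (6).

**Part 1.** For $z\in FU_g$ with $g\ne e$, we claim that
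$$\sum_{b\in G}\tau(b,g)\,U_bzU_b^{-1}=0.\tag{7}$$
Choose $k$ commuting with $g$ such that $\theta(k,g)\ne1$. By (6), $U_kzU_k^{-1}=\tau(k,g)\theta(k,g)z$. So replacing $b$ by $bk$ multiplies the sum by $\theta(k,g)$, which proves (7).

Now
$$(M_G^2)_{g,h}=U_g\Big(\sum_{b\in G}\tau(b,g^{-1}h)\,U_b\,(U_g^{-1}U_h)\,U_b^{-1}\Big)U_h^{-1}.$$
This equals $N$ if $g=h$, and is $0$ otherwise by (7).

**Part 2.** The diagonal entries of $M_G$ are the scalars $\psi(g)$. So $\rho(M_G)$ has size $Nr$, square $NI$ and trace $r\sum_g\psi(g)$. The conjugacy statement follows from (5), Lemma 6 and Theorem 1(1). Taking determinants in $\rho(M_G)^2=NI$ gives the determinant.

The trace is an integer, so by (5) either $\sqrt N\in\mathbb Z$ or $m_+=m_-$. In both cases the characteristic and minimal polynomials have integer coefficients.

**Part 3.** Let $\varepsilon$ be the automorphism $U_g\mapsto\psi(g)U_g$ of $B$. A central element $z$ fixed by $\varepsilon$ involves only even degrees, so (7) gives
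$$Nz=\sum_bU_bzU_b^{-1}=Nz_e.$$
Thus $z$ is a scalar. In particular, the sum of any $\varepsilon$-orbit of primitive central idempotents is $1$.

Since $\varepsilon^2=1$, it follows that $B$ has either one simple factor or two isomorphic ones. These cases give $N=m^2$ and $N=2m^2$ respectively. No positive integer has both forms, so $N=\exp(A)$ determines $B$ up to isomorphism. Given two gradings, identify their algebras $B$ by any isomorphism and apply part 2 to each simple factor. This gives conjugacy in $\operatorname{Mat}_N(B)$.

**Part 4.** If $\psi$ is trivial, then $\varepsilon=1$, so $B$ has one simple factor. Apply part 2 with $r=m$ and $N=m^2$. ∎
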